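\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\rsd}{\ensuremath{\mathit{RSD}}}
\newcommand{\ps}{\ensuremath{\mathit{PS}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Efficient Random Assignment with\\ Envy Probability One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over matchings is decomposition envy-free (Dec-EF) if each agent envies each other agent with probability at most $1/2$. Random serial dictatorship is Dec-EF but not \sd-efficient. The probabilistic serial assignment is \sd-efficient, but a Dec-EF implementation is only known in special cases. We prove that the two properties are compatible for any number of agents, even when preferences have ties. Two matchings suffice, and they can be found in polynomial time. The result does not extend to ex ante efficiency for cardinal utilities: it fails with four agents, and large instances force an envy probability of $3/4-o(1)$. A fixed-point argument shows that ex ante efficiency is always compatible with envy probability $1-1/n$. This bound holds for every set of allocations that is closed under permuting bundles, and in that generality it is optimal for every $n$.
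\end{abstract}

\section{Introduction}\label{sec:intro}

When indivisible objects are assigned without money, some envy is usually unavoidable, and lotteries are the standard way to spread it evenly. Since \citet{HZ79} and \citet{BM01}, the fairness of a lottery has mostly been judged by its matrix of assignment probabilities. This matrix does not determine how often envy actually occurs. Suppose that $n$ agents rank $n$ objects identically. A uniformly random cyclic shift of a fixed matching gives every agent every object with probability $1/n$. Yet each agent envies one particular neighbor with probability $1-1/n$.

To rule out such lotteries, \citet{KSSY26} introduced \emph{decomposition envy-freeness (Dec-EF)}: for all agents $i$ and $j$, the probability that $i$ envies $j$ in the realized matching is at most $1/2$. Two agents with the same strict ranking show that no smaller bound can be guaranteed.

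The two classic assignment rules leave open whether this requirement can be met efficiently. Under random serial dictatorship (\rsd), an agent can only envy those who choose before her, so \rsd{} is Dec-EF. However, \rsd{} can be improved for all agents in the sense of stochastic dominance (\sd). The probabilistic serial rule (\ps) is \sd-efficient and \sd-envy-free, but it only returns a matrix \citep{BM01}. \citet{KSSY26} showed that \sd-envy-free matrices have Dec-EF implementations when there are at most three agents or at most two distinct rankings, and asked whether this always holds. \citet{LHL26} settled the case of four agents. For general profiles it was, to our knowledge, unknown whether \emph{any} lottery is both \sd-efficient and Dec-EF.

We show that such a lottery exists for every profile of weak orders (Theorem~\ref{thm:main}). Instead of searching for a good decomposition of a given matrix, we construct a matrix that has no bad decomposition. It comes from a pseudo-market in which each agent has two equally likely budgets, and the budget intervals of different agents are nested. For any two agents, one is the richer with probability $1/2$ and the poorer with probability $1/2$, however their budgets are correlated. This matters because the correlation is dictated by feasibility and cannot be chosen freely.

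We then ask how much further efficiency can be strengthened. For cardinal utilities, ex ante efficiency is incompatible with Dec-EF already for four agents (Theorem~\ref{thm:four}), and no bound below $3/4$ works for all $n$ (Theorem~\ref{thm:large}). On the other hand, ex ante efficiency is always compatible with the bound $1-1/n$. This holds far beyond the assignment problem, and in the general model it cannot be improved (Theorems~\ref{thm:kakutani} and~\ref{thm:tight}). We do not decide whether the \ps{} matrix itself always has a Dec-EF implementation, and our lotteries need not be \sd-envy-free.

\subsection*{Related Work}

The closest papers are those of \citet{KSSY26} and \citet{LHL26}, who study the decomposition of a fixed \sd-envy-free matrix. Other ways of controlling realized envy include interim envy-freeness \citep{CKK21} and best-of-both-worlds guarantees, which limit the amount of envy in every realization \citep{FSV20}.

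The ingredients of Theorem~\ref{thm:main} are classical. The picking order is the back-and-forth order familiar from balanced alternation \citep{BT99}, applied here to halves of objects. Ties are handled as in the serial dictatorships of \citet{Sve94}. The efficiency proof is a price version of the acyclicity criterion of \citet{BM01} and \citet{KS06}. Pseudo-markets go back to \citet{HZ79}, and \citet{NTV25} use random budgets to obtain ordinal efficiency. What is new is the observation that nesting bounds envy under every implementation.

Theorem~\ref{thm:kakutani} uses a fixed point over lotteries and welfare weights. \citet{CT21} introduced this method to obtain efficient and ex ante envy-free lotteries, and \citet{BBR26} extended it to skew-symmetric bilinear utilities. From these papers we take two steps: envy bounds the ratio of two weights, and efficiency excludes envy cycles. We apply both to each realized allocation rather than to the lottery.

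\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $O$ of $n$ objects. Agent $i$ has a complete and transitive preference relation $\succsim_i$ on $O$ with strict part $\succ_i$. A \emph{matching} is a bijection $\mu\colon N\to O$, and a \emph{lottery} is a probability distribution over matchings. A lottery $L$ \emph{implements} the bistochastic matrix $X$ with entries $x_i(o)=\Pr_{\mu\sim L}[\mu(i)=o]$. Every bistochastic matrix has an implementation \citep{Bir46}, and typically many.

The probability that $i$ envies $j$ under $L$ is
\[
e_{ij}(L)=\Pr_{\mu\sim L}[\mu(j)\succ_i\mu(i)].
\]
For $\alpha\in[0,1]$, the lottery $L$ is $\alpha$-Dec-EF if
\[
e_{ij}(L)\le\alpha\quad\text{for all } i,j\in N. \tag{$\alpha$-Dec-EF}
\]
Dec-EF is the case $\alpha=1/2$.

For distributions $x$ and $y$ on $O$, we write $y\succsim_i^{\sd}x$ if
\[
\sum_{o'\succsim_i o}y(o')\ \ge\sum_{o'\succsim_i o}x(o')\quad\text{for all } o\in O,
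\]
and $y\succ_i^{\sd}x$ if in addition one of these inequalities is strict. A matrix $X$ is \sd-efficient if no bistochastic matrix $Y$ satisfies
\[
y_i\succsim_i^{\sd}x_i\text{ for all } i\quad\text{and}\quad y_i\succ_i^{\sd}x_i\text{ for some } i. \tag{\sd-efficiency}
\]
A lottery is \sd-efficient if its matrix is.

Now suppose that each $\succsim_i$ is represented by a von Neumann--Morgenstern utility function $u_i$. A lottery is \emph{ex ante efficient} if no other lottery gives every agent at least the same expected utility and some agent more. This implies \sd-efficiency. We use the following standard consequence of the fact that the feasible expected utility vectors form a polytope.

\begin{lemma}[\citealp{ABB53}]\label{lem:weights}
A lottery over a finite set of outcomes is ex ante efficient if and only if there is $\omega\in\R^n_{>0}$ such that every outcome in its support maximizes the welfare $\sum_i\omega_iu_i$.
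\end{lemma}

\section{Incompatibility of Ex Ante Efficiency and Dec-EF}\label{sec:negative}

We begin with the limits of what can be achieved. Let $I_m$ be the instance with $n=2m$ agents, objects $o_1,\dots,o_n$, and utilities
\[
u_i(o_k)=\begin{cases}n-k+(i-1)&\text{if } k\le m,\\ n-k&\text{if } k>m.\end{cases}
\]
All agents share the ranking $o_1\succ\dots\succ o_n$. They differ only in the utility gap between the \emph{top half} $\{o_1,\dots,o_m\}$ and the \emph{bottom half} $\{o_{m+1},\dots,o_n\}$.

\begin{restatable}{theorem}{ThmFour}\label{thm:four}
In the four-agent instance $I_2$, no lottery is both ex ante efficient and Dec-EF.
\end{restatable}

\begin{restatable}{theorem}{ThmLarge}\label{thm:large}
Let $m\ge4$ and $q=\lfloor\sqrt m\rfloor$. Every ex ante efficient lottery $L$ for $I_m$ satisfies
\[
\max_{i,j\in N}e_{ij}(L)\ge\frac34-\frac1{q-1}.
\]
\end{restatable}

Both proofs are in Appendix~\ref{app:negative}. They rest on the same observation. Among the agents who can end up in either half, efficiency imposes one priority order that applies within both halves. An agent with low priority then escapes envy only if she lands in the top half while the other agent lands in the bottom half.

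\section{A Pseudo-Market with Nested Budgets}\label{sec:market}

The obstruction above disappears when efficiency is ordinal.

\begin{theorem}\label{thm:main}
For every preference profile, there is an \sd-efficient matrix $X$ with entries in $\{0,\frac12,1\}$ such that every implementation of $X$ is Dec-EF. The matrix, and an implementation by a fair coin toss between two matchings, can be computed in polynomial time.
\end{theorem}

Give each agent $i$ two \emph{tokens}, $i^+$ and $i^-$, each good for one half of an object. Order the tokens as
\[
1^+,\ 2^+,\ \dots,\ n^+,\ n^-,\ \dots,\ 2^-,\ 1^-. \tag{nested order}
\]
A \emph{placement} puts exactly two tokens on each object. Each token evaluates objects by the preferences of its owner. Choose a placement that is lexicographically optimal: it is best for the first token, subject to this it is best for the second token, and so on. Let $a_i$ and $b_i$ be the objects holding $i^+$ and $i^-$. The \emph{nested assignment} is the bistochastic matrix $X$ whose row $x_i$ puts mass $1/2$ on $a_i$ and mass $1/2$ on $b_i$, or mass $1$ on $a_i$ if $a_i=b_i$.

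For strict preferences, each token in turn takes half of its owner's favorite object that is not yet used up. This is a pseudo-market equilibrium. If an object is used up by the $t$-th token, set its price to $2n+1-t$. Let the budget of agent $i$ be $2n+1-i$ or $i$, each with probability $1/2$. Then every agent buys her favorite affordable object at either budget, and expected demand equals supply. All agents have the same expected budget.

\begin{lemma}\label{lem:priority}
If token $s$ precedes token $t$, then the owner of $s$ weakly prefers the object holding $s$ to the object holding $t$.
\end{lemma}
\begin{proof}
Otherwise, exchanging $s$ and $t$ improves $s$ and moves no earlier token. This contradicts lexicographic optimality.
\end{proof}

\begin{proposition}\label{prop:fair}
Every implementation of the nested assignment is Dec-EF.
\end{proposition}
\begin{proof}
Let $L$ implement $X$, and let $i<j$. In every matching in the support of $L$, agent $j$ receives $a_j$ or $b_j$. Both tokens of $j$ come after $i^+$ and before $i^-$. Hence, Lemma~\ref{lem:priority} gives
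\[
a_i\succsim_i a_j,\qquad a_i\succsim_i b_j,\qquad a_j\succsim_j b_i,\qquad b_j\succsim_j b_i.
\]
By the first two relations, $i$ does not envy $j$ when $i$ receives $a_i$. By the last two, $j$ does not envy $i$ when $i$ receives $b_i$. Each of these events has probability at least $1/2$, so $e_{ij}(L)\le1/2$ and $e_{ji}(L)\le1/2$.
\end{proof}

For efficiency, we need prices that also account for ties. Say that $p\in\R^O$ \emph{supports} a bistochastic matrix $X$ if, whenever $x_i(o)>0$,
\[
o'\succsim_i o\ \Longrightarrow\ p(o')\ge p(o)
\qquad\text{and}\qquad
o'\succ_i o\ \Longrightarrow\ p(o')>p(o).
\]

\begin{lemma}\label{lem:prices}
Some price vector supports the nested assignment.
\end{lemma}
\begin{proof}
Form a directed graph on $O$. For each token on an object $o$ and each $o'\ne o$ that its owner weakly prefers to $o$, add an arc from $o$ to $o'$. Call the arc \emph{strict} if the preference is strict.

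No simple directed cycle contains a strict arc. The arcs of such a cycle belong to distinct tokens, because they leave distinct objects. Moving these tokens along their arcs would yield a placement that is weakly better for all tokens and strictly better for one.

Let $p(o)$ be the number of objects from which $o$ can be reached, including $o$ itself. If there is an arc from $o$ to $o'$, every object that reaches $o$ also reaches $o'$, so $p(o')\ge p(o)$. If the arc is strict, then $o'$ does not reach $o$, so $p(o')>p(o)$.
\end{proof}

\begin{proposition}\label{prop:efficient}
Every bistochastic matrix that is supported by a price vector is \sd-efficient.
\end{proposition}
\begin{proof}
Let $p$ support $X$, and let $Y$ be bistochastic with $y_i\succsim_i^{\sd}x_i$ for all $i$. Fix $i$ and list the objects from best to worst according to $\succsim_i$. Draw $o\sim x_i$ and $o'\sim y_i$ by applying the two quantile functions for this list to the same uniform random number. Then $o'\succsim_i o$ almost surely, and hence $p\cdot y_i\ge p\cdot x_i$. If $y_i\succ_i^{\sd}x_i$, then $o'\succ_i o$ with positive probability, and hence $p\cdot y_i>p\cdot x_i$. But
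\[
\sum_{i\in N}p\cdot y_i=\sum_{o\in O}p(o)=\sum_{i\in N}p\cdot x_i,
\]
so no agent is strictly better off under $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:prices} and Propositions~\ref{prop:fair} and~\ref{prop:efficient}, the nested assignment has the required properties. To compute it, regard a placement as a perfect matching between the tokens and two copies of each object. Go through the tokens in order. Restrict each one to its best indifference class for which a perfect matching respecting all restrictions so far exists. This takes $O(n^2)$ bipartite matching computations.

Finally, the edges $\{i,a_i\}$ and $\{i,b_i\}$ form a $2$-regular bipartite multigraph. Taking alternate edges on each of its cycles splits it into two perfect matchings, whose average is $X$.
\end{proof}

The next example shows why the second pass runs backwards.

\begin{example}
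Let four agents share the ranking $a\succ b\succ c\succ d$. The nested assignment $X$, and the matrix $X'$ obtained when both passes use the order $1,2,3,4$, are
\[
X=\frac12\begin{pmatrix}1&0&0&1\\1&0&0&1\\0&1&1&0\\0&1&1&0\end{pmatrix}
\qquad\text{and}\qquad
X'=\frac12\begin{pmatrix}1&0&1&0\\1&0&1&0\\0&1&0&1\\0&1&0&1\end{pmatrix}.
\]
Under any implementation of $X'$, agent $3$ envies one of agents $1$ and $2$ when she receives $b$, and both when she receives $d$. Thus $e_{31}+e_{32}=3/2$, and $X'$ has no Dec-EF implementation.
\end{example}

\begin{remark}
Since ties are allowed, the theorem also covers capacities and outside options. Replace each object by as many tied copies as it has seats, add $n$ tied copies of the outside option, and balance the two sides with agents who are indifferent between all objects.
\end{remark}

\subsection{Equal Treatment of Equals}

The nested assignment depends on the numbering of the agents. Averaging over all numberings could destroy \sd-efficiency, but a smaller average suffices to remove this dependence. A rule is \emph{anonymous} if renaming the agents renames its lottery accordingly. In particular, an anonymous rule gives agents with equal preferences equal rows.

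\begin{corollary}\label{cor:anonymous}
There is an anonymous rule that always returns an \sd-efficient and Dec-EF lottery, and this lottery can be sampled in polynomial time.
\end{corollary}
\begin{proof}
Number the agents according to a fixed lexicographic order on preference relations. Agents with equal preferences may be numbered arbitrarily, since this does not change the numbered profile. Compute the lottery $L$ of Theorem~\ref{thm:main} deterministically from the numbered profile. Draw $\mu\sim L$ and, independently, a uniformly random permutation $\pi$ of $N$ that only permutes agents with equal preferences. Give agent $i$ the object $\mu(\pi(i))$.

The resulting lottery $L'$ does not depend on the agents' names. It satisfies $e_{ij}(L')=\E_\pi[e_{\pi(i)\pi(j)}(L)]\le1/2$. Each row of its matrix is an average of rows of $X$ that belong to agents with the same preferences. The prices of Lemma~\ref{lem:prices} therefore still support it, and Proposition~\ref{prop:efficient} applies.
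\end{proof}

\section{Ex Ante Efficiency and $\alpha$-Dec-EF}\label{sec:cardinal}

We now return to cardinal utilities and relax the bound on envy. The argument does not use the structure of matchings, so we give it in the setting of \citet{CT21}. A \emph{permutable problem} consists of a finite non-empty set $\mathcal A$ of allocations $A=(A_1,\dots,A_n)$ that is closed under permuting the coordinates, together with a utility function $u_i$ on bundles for each agent. Agent $i$ envies $j$ in $A$ if $u_i(A_j)>u_i(A_i)$. Envy probabilities and ex ante efficiency are defined as before. The assignment problem is one example. The division of indivisible items among agents with arbitrary valuations is another.

\begin{theorem}\label{thm:kakutani}
Every permutable problem has an ex ante efficient lottery that is $(1-\frac1n)$-Dec-EF.
\end{theorem}

We may assume that some agent is not indifferent between all bundles. Let $g$ and $G$ be the smallest and the largest positive value of $u_i(B)-u_i(B')$, taken over all agents $i$ and all bundles $B,B'$. Put $\rho=g/G\in(0,1]$.

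\begin{lemma}\label{lem:ratio}
Let $A\in\mathcal A$ maximize $\sum_i\omega_iu_i(A_i)$, where $\omega\in\R^n_{>0}$. Then the envy relation of $A$ is acyclic. Moreover, if $i$ envies $j$ in $A$, then $\omega_j\ge\rho\,\omega_i$.
\end{lemma}
\begin{proof}
Passing bundles along an envy cycle would increase welfare. If $i$ envies $j$, exchanging their bundles cannot increase welfare, so
\[
\omega_i\,g\le\omega_i\bigl(u_i(A_j)-u_i(A_i)\bigr)\le\omega_j\bigl(u_j(A_j)-u_j(A_i)\bigr)\le\omega_j\,G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kakutani}]
Let $\alpha=1-1/n$, $\varepsilon=\rho^n/2$, and $\Omega=[\varepsilon,1]^n$. Write $\bar e_i(L)=\max_{j\ne i}e_{ij}(L)$. For $\omega\in\Omega$, let $F(\omega)$ be the set of lotteries supported on allocations that maximize $\omega$-weighted welfare. For a lottery $L$, let
\[
W(L)=\argmax_{\omega\in\Omega}\ \sum_{i\in N}\omega_i\bigl(\bar e_i(L)-\alpha\bigr).
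\]
Both $F$ and $W$ maximize, over a fixed polytope, a linear function whose coefficients are continuous in the argument. They therefore have non-empty convex values and closed graphs. By the fixed-point theorem of \citet{Kak41}, there is a pair $(L,\omega)$ with $L\in F(\omega)$ and $\omega\in W(L)$. The lottery $L$ is ex ante efficient by Lemma~\ref{lem:weights}. From now on we omit $L$ from the notation. The condition $\omega\in W(L)$ means that
\begin{equation}\label{eq:fixed}
\bar e_i>\alpha\ \Longrightarrow\ \omega_i=1
\qquad\text{and}\qquad
\omega_i>\varepsilon\ \Longrightarrow\ \bar e_i\ge\alpha.
\end{equation}

Suppose that $\bar e_{i_0}>\alpha$ for some agent $i_0$. For each $i$, fix an agent $\sigma(i)\neq i$ with $e_{i\sigma(i)}=\bar e_i$, and put $i_{k+1}=\sigma(i_k)$. We claim that $\omega_{i_k}\ge\rho^k$ and $\bar e_{i_k}\ge\alpha$ for $k=0,\dots,n$. The case $k=0$ follows from~\eqref{eq:fixed}. If the claim holds for some $k<n$, then $i_k$ envies $i_{k+1}$ in some allocation in the support of $L$. Lemma~\ref{lem:ratio} gives $\omega_{i_{k+1}}\ge\rho^{k+1}>\varepsilon$, and~\eqref{eq:fixed} gives $\bar e_{i_{k+1}}\ge\alpha$.

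Two of the agents $i_0,\dots,i_n$ coincide, so they contain a cycle $C$ of $\sigma$. Let $\ell\le n$ be its length. By Lemma~\ref{lem:ratio}, in each allocation in the support of $L$ at most $\ell-1$ agents $i\in C$ envy $\sigma(i)$. Hence,
\[
\ell-1\ \ge\ \sum_{i\in C}e_{i\sigma(i)}\ \ge\ \ell\alpha\ =\ \ell-\frac\ell n.
\]
This is false if $\ell<n$. If $\ell=n$, then $i_0\in C$, so the second inequality is strict and we again have a contradiction.
\end{proof}

The constant cannot be improved in this generality.

\begin{restatable}{theorem}{ThmTight}\label{thm:tight}
For every $n\ge2$, there is a permutable problem with $n$ agents in which every ex ante efficient lottery $L$ satisfies $\max_{i,j}e_{ij}(L)\ge1-\frac1n$.
\end{restatable}

The construction is given in Appendix~\ref{app:tight}. If the welfare weights are close to each other, each optimal allocation contains all but one arc of a fixed envy cycle through the $n$ agents. If they are not, some agent envies the next one on this cycle with certainty.

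\section{Conclusion and Discussion}

The optimal bound of $1/2$ on envy probabilities is compatible with \sd-efficiency, but not with ex ante efficiency. Table~\ref{tab:summary} collects the bounds.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\toprule
Model & Efficiency notion & Best guarantee $\alpha$\\
\midrule
Assignment & \sd-efficiency & $1/2$\\
Assignment & ex ante efficiency & between $3/4-o(1)$ and $1-1/n$\\
Permutable problems & ex ante efficiency & $1-1/n$\\
\bottomrule
\end{tabular}
\caption{The smallest $\alpha$ for which efficient $\alpha$-Dec-EF lotteries always exist. The lower bound in the second row is proved for even $n$.}
\label{tab:summary}
\end{table}

Dec-EF limits how often envy occurs, not how strong it is, and the nested assignment can be unfair ex ante. For the profile
\begin{align*}
1&\colon a\succ c\succ b\succ d, & 2&\colon a\succ d\succ b\succ c,\\
3&\colon a\succ b\succ c\succ d, & 4&\colon a\succ b\succ d\succ c,
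\end{align*}
agent $1$ receives $a$ or $c$ and agent $3$ receives $b$ or $c$, so $x_1\succ_3^{\sd}x_3$. It remains open whether \sd-envy-freeness can be added to \sd-efficiency and Dec-EF. This would follow if \ps{} always had a Dec-EF implementation. We also do not know whether some constant $\alpha<1$ is compatible with ex ante efficiency in all assignment problems. By Theorem~\ref{thm:tight}, a proof would have to use more than closure under permutations.

\appendix

\section{Incompatibility of Ex Ante Efficiency and Dec-EF}\label{app:negative}

Fix an ex ante efficient lottery $L$ for $I_m$, with matrix $X$. Call an agent \emph{split} if she receives an object from each half with positive probability.

\begin{lemma}\label{lem:monotone}
Let $i<j$ be split agents, and let $o_k$ and $o_l$ lie in the same half. If $x_i(o_k)>0$ and $x_j(o_l)>0$, then $k\le l$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weights}, $X$ maximizes welfare over all bistochastic matrices for some weights $\omega\in\R^n_{>0}$. By linear programming duality, there are prices $p_1,\dots,p_n$ such that each agent $h$ only receives objects $o_r$ that maximize $\omega_hu_h(o_r)-p_r$. For $w>0$, define
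\[
D(w)=\max_{r\le m}\bigl(w(n-r)-p_r\bigr)-\max_{r>m}\bigl(w(n-r)-p_r\bigr).
\]
All slopes in the first maximum are at least $m$, and all slopes in the second are at most $m-1$. Hence, $D$ is strictly increasing.

A split agent $h$ attains her maximum in both halves, which means that $D(\omega_h)+(h-1)\omega_h=0$. If $\omega_i\le\omega_j$, then $D(\omega_j)+(j-1)\omega_j>D(\omega_i)+(i-1)\omega_i$, although both sides are zero. Thus $\omega_i>\omega_j$.

Since $o_k$ and $o_l$ lie in the same half, $u_h(o_k)-u_h(o_l)=l-k$ for every agent $h$. Optimality of $o_k$ for $i$ and of $o_l$ for $j$ yields
\[
\omega_i(l-k)\ge p_k-p_l\ge\omega_j(l-k),
\]
and therefore $l\ge k$.
\end{proof}

\ThmFour*
\begin{proof}
Write $a,b,c,d$ for $o_1,\dots,o_4$, and give them the ranks $1,\dots,4$. Suppose that $L$ is ex ante efficient and Dec-EF. As all agents have the same strict ranking, $e_{ij}+e_{ji}=1$, so $e_{ij}=1/2$ for all $i\ne j$. The rank of an agent's object is one plus the number of agents she envies. Every agent therefore has expected rank $5/2$. In particular, every agent is split, and Lemma~\ref{lem:monotone} shows that for all $i<j$,
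\begin{equation}\label{eq:mono}
x_i(b)\,x_j(a)=0\qquad\text{and}\qquad x_i(d)\,x_j(c)=0.
\end{equation}

If $x_1(b)>0$, then no other agent receives $a$, so $x_1(a)=1$, which is absurd. Likewise, $x_1(d)>0$ would force $x_1(c)=1$, $x_4(a)>0$ would force $x_4(b)=1$, and $x_4(c)>0$ would force $x_4(d)=1$. So agent $1$ only receives $a$ or $c$, and agent $4$ only receives $b$ or $d$. The expected ranks now give
\[
x_1=\left(\tfrac14,0,\tfrac34,0\right),\qquad
x_4=\left(0,\tfrac34,0,\tfrac14\right),\qquad
x_2+x_3=\left(\tfrac34,\tfrac14,\tfrac14,\tfrac34\right).
\]
If $x_2(b)>0$, then~\eqref{eq:mono} gives $x_2(a)=3/4$, and the expected rank of agent $2$ is at most $7/4$. If $x_3(c)>0$, then~\eqref{eq:mono} gives $x_3(d)=3/4$, and the expected rank of agent $3$ is at least $13/4$. Hence, $x_2(b)=x_3(c)=0$ and $x_2(c)=1/4$. Solving for the expected rank of agent $2$, we obtain
\[
x_2=\left(\tfrac5{12},0,\tfrac14,\tfrac13\right).
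\]

Agent $2$ envies agent $1$ whenever agent $1$ receives $a$, and whenever agent $2$ receives $d$. These events are disjoint, because $c$ always goes to one of the two agents. Therefore, $e_{21}\ge\frac14+\frac13=\frac7{12}>\frac12$, a contradiction.
\end{proof}

\ThmLarge*
\begin{proof}
If one agent is always in the top half and another is always in the bottom half, then the latter envies the former with probability $1$. Otherwise, one of the two halves only ever goes to split agents, so there are at least $m$ split agents.

Let $T_i$ be the indicator that agent $i$ receives an object from the top half. By Lemma~\ref{lem:monotone}, if $i<j$ are split and receive objects from the same half, then $i$ receives the better one. Consequently,
\[
1-e_{ji}=\Pr[T_i=0,\ T_j=1]=\tfrac12\bigl(\Pr[T_i\ne T_j]+\E T_j-\E T_i\bigr).
\]
Partition $[0,1]$ into $q$ intervals of length $1/q$. Since $m\ge q^2$, there is a set $S$ of $q$ split agents whose means $\E T_i$ lie in the same interval. In every matching, at most $q^2/4$ of the $q(q-1)/2$ pairs in $S$ have different indicators. Some pair $i<j$ in $S$ therefore satisfies $\Pr[T_i\ne T_j]\le q/(2(q-1))$. For this pair,
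\[
1-e_{ji}\le\frac q{4(q-1)}+\frac1{2q}\le\frac14+\frac1{q-1}.\qedhere
\]
\end{proof}

\section{Ex Ante Efficiency and $\alpha$-Dec-EF}\label{app:tight}

\ThmTight*
\begin{proof}
Agents are indexed modulo $n$. A bundle is a pair $(k,s)$ of a \emph{scenario} $k\in N$ and a \emph{slot} $s\in\{1,\dots,n\}$. An allocation selects one scenario and assigns its slots bijectively to the agents. The set of allocations is closed under permutations.

In scenario $k$, the \emph{home slot} of agent $i$ is the number $h_k(i)\in\{1,\dots,n\}$ that is congruent to $i-k$ modulo $n$. Thus,
\begin{equation}\label{eq:home}
h_k(i+1)=h_k(i)+1\qquad\text{whenever } i\ne k.
\end{equation}
Let $M=2n^2+1$ and
\[
u_i(k,s)=s+M\cdot\mathbf 1[s\ge h_k(i)]+M\cdot\mathbf 1[k=i].
\]
Within a scenario, every agent strictly prefers higher slots. Let $H^k$ be the allocation of scenario $k$ in which each agent gets her home slot. It is the only allocation of that scenario in which nobody is below her home slot.

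Let $L$ be ex ante efficient. Take weights $\omega$ as in Lemma~\ref{lem:weights}, scaled so that the largest is $\omega_r=1$, and put $K=\{i\in N:\omega_i\ge1/2\}$. An allocation with scenario $k$ and slots $s_1,\dots,s_n$ has welfare
\[
M\omega_k+M\sum_{i:\,s_i\ge h_k(i)}\omega_i+\sum_{i\in N}\omega_is_i.
\]
The allocation $H^r$ maximizes each of the first two terms, and the last term always lies in $[0,n^2]$. Since $M/2>n^2$, every allocation in the support of $L$ satisfies
\begin{equation}\label{eq:support}
k\in K\qquad\text{and}\qquad s_i\ge h_k(i)\ \text{ for all } i\in K.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $K=N$. By~\eqref{eq:support}, $L$ is supported on $H^1,\dots,H^n$. Some $H^i$ has probability at most $1/n$. By~\eqref{eq:home}, agent $i$ envies agent $i+1$ in every $H^k$ with $k\ne i$. Hence, $e_{i,i+1}\ge1-1/n$.

\medskip
\noindent\textbf{Case 2:} $K\ne N$. Since $K$ is non-empty, there is an agent $i\notin K$ such that $j=i+1$ lies in $K$. In particular, $\omega_j>\omega_i$. Consider any allocation in the support of $L$. By~\eqref{eq:support}, its scenario $k$ differs from $i$, and together with~\eqref{eq:home} we get $s_j\ge h_k(j)>h_k(i)$. If $s_i>s_j$, then exchanging the two slots would leave both agents at or above their home slots and increase welfare by $(\omega_j-\omega_i)(s_i-s_j)>0$. Hence, $s_j>s_i$ throughout the support of $L$, and $e_{ij}=1$.
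\end{proof}

\end{document}
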